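\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\gH}{\mathfrak H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\go}{\mathfrak o}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Sharp asymptotics of the divisor]
{Sharp asymptotics of the divisor for the good Boussinesq equation
with large and singular coefficients}
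\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-point Dirichlet problem for the Lax operator of the
periodic good Boussinesq equation. Badanin and Korotyaev estimated its
eigenvalues and norming constants for small real coefficients from
$H^1\oplus L^2$. We obtain asymptotics for complex coefficients of any size
from $H^s\oplus H^{s-1}$, for every $s\ge-\frac12$. The remainders are square
summable with the weight $|n|^{\min\{s,2s\}}$. For the eigenvalues, neither
this weight nor the bound $s\ge-\frac12$ can be improved. As a consequence, the
local inverse problem is solved for $-\frac12\le s<\frac52$.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
The good Boussinesq equation on the circle $\T=\mathbb R/\Z$,
\[
p_{tt}=-\tfrac13\big(p_{xxxx}+4(p^2)_{xx}\big),\qquad p_t=q_x,
\]
is integrated by means of the operator $L=\partial^3+p\partial+\partial p+q$,
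see McKean \cite{McK81}. The multipliers of $L$ define a Riemann surface,
which the flow preserves. The moving part of the spectral data is the
\emph{divisor}, formed by the points of the surface at which a Floquet solution
vanishes at $x=0$. Such a point is described by an eigenvalue $\mu_n$ of the
problem
\begin{equation}\label{prob}
Ly=\lambda y,\qquad y(0)=y(1)=y(2)=0,
\end{equation}
and by a norming constant $h_n$, which records the multiplier.

We recall what is known about these numbers. McKean \cite{McK81} treated small
smooth coefficients. Badanin and Korotyaev \cite{BK21} found eigenvalue
asymptotics for real coefficients of any size. Their remainders are
$O(n^{1/2})$, $O(n^{-1/2})$ and $O(n^{-3/2})$ when $(p,q)$, $(p',q)$ and
$(p'',q')$, respectively, are integrable. The closest work to ours is their
paper \cite{BK25}. It concerns real $u=(p,q)$ with zero means in a small ball
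of $H^1\oplus L^2$, and shows that $\mu_n$ and $h_n$ differ from their
linearizations at $u=0$ by $O(\|u\|^2/n)$. In \cite{BK26} they solved the
inverse problem in such a ball. Bondarenko \cite{B26} studied a two-spectra
inverse problem involving \eqref{prob}, with real $p$ and imaginary $q$ of any
size. She obtained the eigenvalues up to $n\ell^2$ for $L^2\oplus H^{-1}$ and
up to $\ell^2$ for $H^1\oplus L^2$. These remainders have the size of the
linear term.

The aim of this paper is to remove the restrictions of \cite{BK25} and to
find the true size of the remainder. We allow complex coefficients of any size,
with any means, from $H^s\oplus H^{s-1}$, $s\ge-\frac12$. The value
$s=-\frac12$ turns out to be the exact threshold for the eigenvalues. It is
also the threshold of well-posedness for the good Boussinesq equation, see
Kishimoto \cite{Ki13}. On the line, Harrop-Griffiths \cite{HG26} recently used
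the Lax operator to get a priori bounds at this regularity, see also
\cite{CS26}.

The papers \cite{BK21,BK25,B26} rely on Birkhoff's asymptotic solutions. We
work instead with the Fourier coefficients of Floquet solutions, and treat the
eigenvalue and the Floquet exponent as two unknowns. Exponentially growing
solutions then never have to be estimated. The reduction to a $2\times2$ matrix
is adapted from the theory of the Hill operator, where it is due to Kappeler and
Mityagin \cite{KM01}, see also \cite{DM07,P11}. For asymptotics of the Dirichlet
data of the Hill operator in Sobolev classes, which are the model for ours, see
Kappeler, Schaad and Topalov \cite{KST}.

\subsection{Eigenvalues}
Put $\wh f_j=\int_0^1f(x)e^{-2\pi ijx}dx$ and $\jb j=1+|j|$. Let
$\gH^s=H^s(\T)\oplus H^{s-1}(\T)$ be the complex Hilbert space of pairs
$u=(p,q)$ with the norm
\[
\|u\|_s^2=\sum_{j\in\Z}\big(\jb j^{2s}|\wh p_j|^2+\jb j^{2s-2}|\wh q_j|^2\big),
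\]
and let $\cB_s(R)=\{u:\|u\|_s<R\}$. For smooth $u$, let $\varphi_2,\varphi_3$ be
the solutions of $Ly=\lambda y$ for which $(y,y',y''+py)|_{x=0}$ equals
$(0,1,0)$ and $(0,0,1)$. The eigenvalues of \eqref{prob} are the zeros of
\begin{equation}\label{Delta}
\Delta(\lambda,u)=\varphi_2(1)\varphi_3(2)-\varphi_3(1)\varphi_2(2).
\end{equation}
In Lemma~\ref{Lreg} we define the problem for all $u\in\gH^{-1/2}$ by
quasi-derivatives, and show that $\Delta$ extends to an entire function on
$\C\times\gH^{-1/2}$. Eigenvalues are counted with their multiplicities as zeros
of $\Delta$.

Let $\Z_0=\Z\setminus\{0\}$ and $z_\nu=2\pi\nu/\sqrt3$, $\nu\in\mathbb R$. At
$u=0$ the eigenvalues are $\mu_n^o=z_n^3$, $n\in\Z_0$, and they are simple. For
$n\in\Z_0$ put
\[
\cD_n=\{z^3:|z-z_n|<1\},\qquad
v_n^\pm=\wh q_{\pm n}-z_n\wh p_{\pm n},
\]
\[
a_n=\frac{v_n^++v_n^-}2,\qquad b_n=\frac{v_n^+-v_n^-}{2i}.
\]
The numbers $a_n,b_n$ are those denoted by $\mathfrak a_n,\mathfrak b_n$ in
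\cite{BK25}. Throughout the paper
\[
\sigma=\min\{s,2s\},
\]
and $\ell^2_\sigma$ is the space of sequences with
$\sum|n|^{2\sigma}|x_n|^2<\infty$.

\begin{theorem}\label{T1}
There is an absolute constant $C_0$ such that the following holds for all $R>0$
and all integers $N\ge C_0R^2$.

i) Let $u\in\cB_{-1/2}(R)$. Then the spectrum consists of $2N-2$ eigenvalues in
the disc $|\lambda|<z_{N-1/2}^3$ and of one simple eigenvalue $\mu_n$ in each
domain $\cD_n$, $|n|\ge N$. Each function $\mu_n$ is analytic on
$\cB_{-1/2}(R)$ and real for real $u$.

ii) Let $s\ge-\frac12$ and $u\in\cB_s(R)$. Then
\begin{equation}\label{asmu}
\mu_n=\Lambda_n-a_n+\frac{b_n}{\sqrt3}+\cR_n,\qquad
\sum_{|n|\ge N}|n|^{2\sigma}|\cR_n|^2\le C\|u\|_s^4,
\end{equation}
where $C$ depends only on $s$ and $R$, and
\begin{equation}\label{Lam}
\Lambda_n=z_n^3-2\wh p_0z_n+\wh q_0+\sum_{2\le m\le s+1/2}\frac{\gamma_m(u)}{z_n^m}.
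\end{equation}
The functions $\gamma_m$ do not depend on $n,s,R$. They are analytic on $\gH^s$
and satisfy $|\gamma_m(u)|\le C\|u\|_s^2$ on $\cB_s(R)$. The first of them is
$\gamma_2=-\frac23\int_0^1(p-\wh p_0)(q-\wh q_0)dx$.
\end{theorem}

\noindent{\bf Remark.}
1) For small $R$ one can take $N=1$. If, in addition, $s=1$ and
$\wh p_0=\wh q_0=0$, then $\Lambda_n=\mu_n^o$ and
$\sum n^2|\cR_n|^2\le C\|u\|_1^4$. Theorem~1.1 of \cite{BK25} is the same bound
for each separate term of this series. Thus even in that setting the estimate is
new: it gives $\cR_n=o(1/n)$ and $\sum|\cR_n|<\infty$.

2) The linear term belongs to $\ell^2_{s-1}$. The remainder gains one power of
$n$ over it if $s\ge0$, and the power $1+s$ if $s<0$.

3) The expansion \eqref{Lam} has no term of order $1/n$. The formula for
$p'',q'\in L^1$ in the arXiv version of \cite{BK21} contains the term
$4\wh p_0^{\,2}/(3z_n)$. Its absence can be checked on constant coefficients,
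for which the eigenvalues are given by \eqref{const}.

4) The $L^1$-based classes of \cite{BK21,B26} are not part of the scale
$\gH^s$, and we claim no improvement for those classes as a whole.

\medskip

Both the weight and the range of $s$ in Theorem~\ref{T1} are optimal.

\begin{theorem}\label{T2}
i) Let $s\ge-\frac12$ and $\sigma'>\sigma$. There are no $R,C,N$ such that
$|\cR_n(u)|\le Cn^{-\sigma'}\|u\|_s^2$ for all $n\ge N$ and all real
$u\in\cB_s(R)$ with zero means.

ii) Let $s<-\frac12$, $n\in\Z_0$ and $0<R\le C_0^{-1/2}$. There are real
trigonometric polynomials $u_k\in\cB_{-1/2}(R)$ such that $\|u_k\|_s\to0$ and
$\liminf|\mu_n(u_k)-\mu_n^o|>0$.
\end{theorem}

\subsection{Norming constants}
A nonzero solution of $Ly=\lambda y$ with $y(x+1)=\tau y(x)$ is a
\emph{Floquet solution}, and $\tau$ is its \emph{multiplier}. For each
$\lambda$ there are three multipliers, and their product is $1$. The
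eigenfunction belonging to $\mu_n$ is a Floquet solution. Let $\vartheta_n$ be
its multiplier. Let $\tau_n$ be the multiplier at $\lambda=\mu_n$ that has the
largest modulus if $n>0$, and the smallest modulus if $n<0$. We define
\begin{equation}\label{defh}
g_n=4(\pi n)^2\log(\vartheta_n^2\tau_n),\qquad h_n(u)=-g_n(u^-),\qquad
u^-(x)=u(-x),
\end{equation}
with the principal branch of the logarithm. For the coefficients considered in
\cite{BK25}, $h_n$ is the norming constant denoted there by $h_{sn}$, see
Section~\ref{Sagree}.

\begin{theorem}\label{T3}
Let $R,N$ be as in Theorem~\ref{T1}. Each $h_n$, $|n|\ge N$, is well defined and
analytic on $\cB_{-1/2}(R)$, and real for real $u$. If $s\ge-\frac12$ and
$u\in\cB_s(R)$, then
\begin{equation}\label{ash}
\sum_{|n|\ge N}|n|^{2\sigma}\big|h_n-a_n+\sqrt3\,b_n\big|^2\le C\|u\|_s^4,
\end{equation}
where $C$ depends only on $s$ and $R$.
\end{theorem}

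This strengthens Theorem~1.2 of \cite{BK25} in the same way. Part i) of the next
statement extends the main result of \cite{BK26}, which is the case $s=1$.

\begin{corollary}\label{Cor}
Let $-\frac12\le s<\frac52$.

i) The map $u\mapsto(\mu_n-\mu_n^o,h_n)_{n\in\Z_0}$ is a real analytic
isomorphism from a neighborhood of zero in the space of real $u\in\gH^s$ with
zero means onto a neighborhood of zero in the real space
$\ell^2_{s-1}\oplus\ell^2_{s-1}$.

ii) An arbitrary $u\in\gH^{-1/2}$ belongs to $\gH^s$ if and only if the
sequences $(\mu_n-\mu_n^o+2\wh p_0z_n-\wh q_0)$ and $(h_n)$, $|n|\ge N$, belong
to $\ell^2_{s-1}$.
\end{corollary}

\section{The fundamental matrix and Floquet solutions}

\subsection{The fundamental matrix}
We first rewrite $Ly=\lambda y$ as a system with integrable coefficients. For
this use of quasi-derivatives see Mirzoev and Shkalikov \cite{MS19} and
Bondarenko \cite{B25}. Our choice of them comes from the Miura factorization of
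$L$, see \cite{FG81}.

Let $u\in\gH^{-1/2}$. Write $p=\wh p_0+\phi_1'$ and $q=\wh q_0+\phi_2''$, where
$\phi_1,\phi_2\in H^{1/2}(\T)$ have zero means, and put
\[
f_1=\phi_1+\phi_2,\quad f_2=-2\phi_2,\quad f_3=\phi_2-\phi_1,\quad
f_4=f_1f_2+f_2f_3+f_3f_1.
\]
Since $H^{1/2}\subset L^4$ and $H^1\cdot H^{1/2}\subset H^{1/2}$, the
distribution $(f_1f_2)'+f_3f_1'$ lies in $H^{-1}$. Write it as $g'+g_0$, where
$g\in L^2(\T)$ has zero mean and $g_0\in\C$. Put $\psi=g+2\wh p_0-f_4$ and
\[
H=\begin{pmatrix}-f_1&1&0\\ g&-f_2&1\\
\lambda-\wh q_0+g_0+f_1f_2f_3+f_1\psi-f_3g&-\psi&-f_3\end{pmatrix}.
\]
Let $\Psi'=H\Psi$ with $\Psi(0)$ the identity matrix, and let $M=\Psi(1)$.

\begin{lemma}\label{Lreg}
The functions $M$ and
$\Delta=\Psi_{12}(1)\Psi_{13}(2)-\Psi_{13}(1)\Psi_{12}(2)$ are entire on
$\C\times\gH^{-1/2}$ and real for real $(\lambda,u)$, and $\det M=1$. If $u$ is
smooth, then the solutions of $Ly=\lambda y$ are exactly the first components of
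the solutions of $Y'=HY$, and $\Delta$ coincides with \eqref{Delta}.
\end{lemma}

\begin{proof}
The entries of $H$ are continuous polynomial maps from $\C\times\gH^{-1/2}$ to
$L^1(\T)$, and the trace of $H$ is zero. The Picard series and Liouville's
formula give the first statement.

Let $u$ be smooth. We have $f_1+f_2+f_3=0$, $2f_1'+f_2'=2(p-\wh p_0)$ and
$f_1''=p'+q-\wh q_0$. Therefore
\[
L=(\partial+f_3)(\partial+f_2)(\partial+f_1)+(2\wh p_0-f_4)\partial
+\wh q_0-f_1f_2f_3-g'-g_0.
\]
With $Y_1=y$, $Y_2=y'+f_1y$ and $Y_3=Y_2'+f_2Y_2-gy$ this gives
\[
Ly=Y_3'+f_3Y_3+\psi y'+(f_3g+\wh q_0-g_0-f_1f_2f_3)y.
\]
So $Ly=\lambda y$ is equivalent to $Y'=HY$. The vector $Y$ is obtained from
$(y,y',y''+py)^\top$ by a lower triangular matrix with unit diagonal. Hence
$\Psi_{13}=\varphi_3$ and $\Psi_{12}=\varphi_2+\mathrm{const}\cdot\varphi_3$,
which yields \eqref{Delta}.
\end{proof}

For any $u\in\gH^{-1/2}$ we call the first components of the solutions of
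$Y'=HY$ the solutions of $Ly=\lambda y$. The multipliers are the eigenvalues of
$M$. By continuity, $\Delta$ and the multipliers are determined by their values
for smooth $u$. In particular, they are the usual ones for $p,q\in L^2$.

The next observation goes back to \cite{McK81}, see also \cite{BK24}.

\begin{lemma}\label{LFl}
If $\Delta(\mu,u)=0$, then some Floquet solution at $\lambda=\mu$ vanishes at
$x=0$. If the zero is simple, then the eigenfunction is unique up to a factor,
and $\mu$ and the multiplier of the eigenfunction are locally analytic in $u$.
\end{lemma}

\begin{proof}
Let $y$ be an eigenfunction. Both $y$ and $y(\cdot+1)$ lie in the
two-dimensional space $E$ of solutions vanishing at $0$. If they are
proportional, then $y$ is a Floquet solution. Otherwise they span $E$. Since
$y(1)=y(2)=0$, the shift then maps $E$ into itself and has an eigenvector there.

At a simple zero, which is analytic in $u$, the $2\times2$ matrix with
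determinant $\Delta$ has rank one. Its kernel is locally spanned by an analytic
vector. This gives an analytic eigenvector of $M$, and hence an analytic
multiplier.
\end{proof}

\subsection{Floquet solutions in the Fourier representation}
Let $s\ge-\frac12$ and $t=\max\{0,-s\}$, so that $0\le t\le\frac12$ and
$\sigma=s-t$. Let $u\in\cB_s(R)$ be smooth. Until the end of
Section~\ref{Szero}, constants depend only on $s$ unless stated otherwise.

Let $\omega=e^{2\pi i/3}$, $\lambda=z^3$ with $|z|\ge1$, and $\xi\in\C$. Put
$\xi_j=\xi+2\pi ij$. The function $y=\sum_jw_je^{\xi_jx}$ solves $Ly=\lambda y$
if and only if $(D+V)w=0$, where
\[
D=\diag(D_j),\qquad D_j=\xi_j^3-\lambda,\qquad
V_{jl}=(\xi_j+\xi_l)\wh p_{j-l}+\wh q_{j-l}.
\]
Adding $2\pi ik$ to $\xi$ only shifts the indices. We use the quantities
\[
\kappa_j=\min_{k=0,1,2}|\xi_j-\omega^kz|,\qquad d_j=1+\kappa_j,\qquad
\rho_j=|z|+|\xi_j|,\qquad \ve=R|z|^{t-1},
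\]
\[
U_j=\sum_\pm\Big(|\wh p_{\pm j}|+\frac{|\wh q_{\pm j}|}{\jb j}\Big),\qquad
\wt U_j=\jb j^sU_j.
\]
The sequence $U$ is even and $\|\wt U\|_{\ell^2}\le CR$. The sums
$\sum d_j^{-2}$ and $\sum\rho_j^{-2}$ are bounded by an absolute constant. The
inequalities $\jb{j-l}\le\rho_j+\rho_l$ and $|z|\le\rho_j\le d_j+2|z|$ give
\begin{equation}\label{Vest}
|V_{jl}|\le(\rho_j+\rho_l)U_{j-l},\qquad
\frac{\rho_j^{2t}}{d_j}\le2|z|^{2t}\Big(\frac1{d_j}+\frac1{|z|}\Big).
\end{equation}
The two cube roots of $\lambda$ other than the one nearest to $\xi_j$ are at
distance at least $\max\{\frac{\sqrt3}2|z|,|\xi_j|-|z|\}$ from $\xi_j$. Hence
there is an absolute constant $C_1$ such that
\begin{equation}\label{Dest}
|D_j|\ge C_1^{-1}\eta\,d_j\rho_j^2\qquad\text{if}\quad\kappa_j\ge\eta,\quad0<\eta\le1.
\end{equation}

Introduce the norm $\|X\|_*=\|(\varpi_jX_j)\|_{\ell^2}$, where
$\varpi_j=\jb j^s$ for $s\ge0$ and $\varpi_j=\rho_j^s$ for $s<0$. Introduce also
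the operator
\[
(\cK X)_j=\sum_l\Big(\frac1{\rho_j}+\frac1{\rho_l}\Big)\frac{U_{j-l}X_l}{d_l}.
\]

\begin{lemma}\label{LK}
The estimate $\|\cK X\|_*\le C\ve\|X\|_*$ holds.
\end{lemma}

\begin{proof}
It suffices to prove that
\[
k_{jl}:=\frac{\varpi_j}{\varpi_l}\Big(\frac1{\rho_j}+\frac1{\rho_l}\Big)\frac{U_{j-l}}{d_l}
\le C|z|^{t-1}\Big(\frac1{d_l}+\frac1{\rho_j}\Big)\wt U_{j-l},
\]
since the matrix on the right has Hilbert--Schmidt norm at most $C\ve$. For
$s\ge0$ this follows from $\jb j\le\jb{j-l}\jb l$.

Let $s=-t<0$. Then $U_{j-l}\le(\rho_j+\rho_l)^t\wt U_{j-l}$. If
$\rho_l\le\rho_j$, we get $k_{jl}\le C\rho_l^{t-1}\wt U_{j-l}/d_l$, which is
enough. If $\rho_l>\rho_j$, then \eqref{Vest} gives
\[
k_{jl}\le\frac{C\rho_l^{2t}\wt U_{j-l}}{\rho_j^{1+t}d_l}
\le\frac{C|z|^t}{\rho_j}\Big(\frac1{d_l}+\frac1{|z|}\Big)\wt U_{j-l}
\le C|z|^{t-1}\Big(\frac1{d_l}+\frac1{\rho_j}\Big)\wt U_{j-l}.\qedhere
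\]
\end{proof}

Let $\cX$ be the space of sequences $w$ with the finite norm
$\|(d_j\rho_jw_j)\|_*$. It contains the coefficients of every Floquet solution
with multiplier $e^\xi$. Conversely, a solution $w\in\cX$ of $(D+V)w=0$ gives a
distributional, hence smooth, solution of $Ly=\lambda y$. Denote by $e_j$ the
unit vectors and by $P_\cJ$ the projection onto the indices from $\cJ$.

\begin{lemma}\label{Lel}
There is $c>0$ with the following property. Let $0<\eta\le1$ and $\ve\le c\eta$,
and let $\cJ\subset\Z$ be a set on which $\kappa_j\ge\eta$.

i) If $w\in\cX$ is supported in $\cJ$ and $P_\cJ(D+V)w=0$, then $w=0$.

ii) Let $0\notin\cJ$ and $|\xi|\le2|z|$. Then there is a unique $w\in\cX$ such
that $w-e_0$ is supported in $\cJ$ and $P_\cJ(D+V)w=0$. It is analytic in
$(\xi,\lambda)$ and satisfies
\begin{equation}\label{west}
|(Vw)_j|\le4\rho_jW_j\ \ (j\in\Z),\quad
|w_j|\le\frac{CW_j}{\eta d_j\rho_j}\ \ (j\in\cJ),\quad
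\sum_{j\in\cJ}|w_j|\le\frac{C\ve}\eta.
\end{equation}
Here $W=U+Z$ does not depend on $\cJ$, $Z_j\ge0$, and
\begin{equation}\label{West}
\|W\|_*\le CR,\qquad\|Z\|_*\le CR\ve/\eta.
\end{equation}

iii) In ii) let $\eta=1$ and put $A_\cJ=((D+V)w)_0$. If $\cJ'\subset\cJ$ is
finite, then
\begin{equation}\label{comp}
|A_\cJ-A_{\cJ'}|\le C\sum_{j\in\cJ\setminus\cJ'}\frac{W_j^2}{d_j}.
\end{equation}
\end{lemma}

\begin{proof}
i) Put $T=-D^{-1}P_\cJ V$. If $|w_l|\le X_l/(d_l\rho_l)$ for all $l$, then
\eqref{Vest} and \eqref{Dest} give
\begin{equation}\label{maj}
|(Vw)_j|\le\rho_j(\cK X)_j,\qquad
|(Tw)_j|\le\frac{C_1(\cK X)_j}{\eta d_j\rho_j}.
\end{equation}
For small $c$ the operator $C_1\eta^{-1}\cK$ has norm at most $\frac12$, by
Lemma~\ref{LK}. Then so has $T$ on $\cX$, and $w=Tw$ forces $w=0$.

ii) The solution is the locally uniformly convergent series
$w=\sum_{k\ge0}T^ke_0$. Since $\rho_0\le3|z|\le3\rho_j$, we have
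$|(Ve_0)_j|\le4\rho_jU_j$ and $\jb j\le4\rho_j$. The latter gives
$\varpi_jU_j\le C\wt U_j$, so $\|U\|_*\le CR$. Put
$W=\sum_{k\ge0}(C_1\eta^{-1}\cK)^kU$. Then \eqref{West} holds. Induction based
on \eqref{maj} gives the first estimate in \eqref{west}. The second follows from
$w_j=-(Vw)_j/D_j$. The third follows from the second by the Cauchy--Schwarz
inequality, since $\varpi_j\rho_j\ge|z|^{1-t}$.

iii) Let $w'$ be the solution for $\cJ'$. Let $\wt w$ be the solution for $\cJ'$
with $V$ replaced by $V^\top$. As $U$ is even, $\wt w$ and $V^\top\wt w$ also
obey \eqref{west}. In terms of the bilinear pairing,
$A_\cJ=(\wt w,(D+V)w)$ and $A_{\cJ'}=(\wt w,(D+V)w')$. The sequence $w-w'$ is
supported in $\cJ$, and $(D+V^\top)\wt w$ vanishes on $\cJ'$. Therefore
\[
A_\cJ-A_{\cJ'}=\big((D+V^\top)\wt w,w-w'\big)
=\sum_{j\in\cJ\setminus\cJ'}(V^\top\wt w)_jw_j,
\]
and \eqref{west} yields \eqref{comp}.
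\end{proof}

\section{Three-point eigenvalues}

\subsection{Counting results}
A Floquet solution with one dominant harmonic cannot vanish. This localizes
the whole divisor.

\begin{lemma}\label{Lloc}
Let $u\in\cB_s(R)$ be smooth, let $|\lambda|\ge1$, and let
$\ve=R|\lambda|^{(t-1)/3}$ be small enough. Suppose that a Floquet solution $y$
vanishes at $0$. Then there are $n\in\Z_0$, a cube root $z$ of $\lambda$ and a
logarithm $\xi$ of the multiplier of $y$ such that
\begin{equation}\label{loc}
|z-z_n|+|\xi-\omega^2z_n|\le C\ve.
\end{equation}
\end{lemma}

\begin{proof}
Take $\eta=C_2\ve\le1$ with a large constant $C_2$. If $\kappa_j\ge\eta$ for all
$j$, then $y=0$ by Lemma~\ref{Lel}~i). Suppose that exactly one index has
$\kappa_j<\eta$. After a shift it is $j=0$, and then $|\xi|\le2|z|$. The
coefficients of $y$ form a nonzero multiple of the sequence $w$ from
Lemma~\ref{Lel}~ii) with $\cJ=\Z_0$. But $|\sum_jw_j-1|\le C/C_2<1$, which
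contradicts $y(0)=0$.

So at least two indices have $\kappa_j<\eta$. They correspond to different cube
roots of $\lambda$, because $2\eta<2\pi$. Denote these roots by $\omega^2z$ and
$\omega z$. After a shift, $|\xi_0-\omega^2z|<\eta$ and $|\xi_n-\omega z|<\eta$
for some $n\ne0$. Since $\omega-\omega^2=i\sqrt3$, subtraction gives
$\sqrt3|z-z_n|<2\eta$, and \eqref{loc} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}~i)]
Take $s=-\frac12$ and let
\[
\Gamma=\{|\lambda|\ge z_{N-1/2}^3\}\setminus\bigcup_{|n|\ge N}\cD_n.
\]
On $\Gamma$ we have $|z|\ge N$, so $\ve\le C_0^{-1/2}$. If $C_0$ is large, then
Lemmas~\ref{LFl} and~\ref{Lloc} show that $\Delta(\lambda,u)\ne0$ for
$\lambda\in\Gamma$ and smooth $u\in\cB_{-1/2}(R)$.

Let $u\ne0$ be any element of this ball, let $u_k$ be its Fourier partial sums,
and let $\lambda\in\Gamma$. The functions
$\alpha\mapsto\Delta(\lambda,\alpha u_k)$ have no zeros in the disc
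$|\alpha|<R/\|u\|_{-1/2}$. They converge to $\Delta(\lambda,\alpha u)$, which is
nonzero at $\alpha=0$. By Hurwitz's theorem, $\Delta(\lambda,u)\ne0$.

The set $\Gamma$ contains the circle $|\lambda|=z_{N-1/2}^3$ and the curves
$\partial\cD_n$, $|n|\ge N$. By the argument principle, the number of zeros
inside each of these curves is the same as at $u=0$. A simple zero is analytic
in $u$. It is real for real $u$, since $\cD_n$ is symmetric with respect to the
real axis.
\end{proof}

\subsection{Reduction to a $2\times2$ matrix}
Let $u\in\cB_s(R)$ be smooth and let $|n|\ge N$. From now on
$\ve=R|n|^{t-1}$, and this number is assumed to be small enough. We choose $C_0$
so large that for $s=-\frac12$ this holds for all $|n|\ge N$. Put
\[
\delta=\xi-\omega^2z_n,\qquad
\Omega_n=\{(\xi,z):|\delta|<\tfrac12,\ |z-z_n|<\tfrac12\}.
\]
Then $\xi_0=\omega^2z_n+\delta$ and $\xi_n=\omega z_n+\delta$. On $\Omega_n$ we
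have $\kappa_j\ge1$ for $j\ne0,n$, and
\begin{equation}\label{geom}
\rho_j\asymp|n|+|j|,\qquad d_j\asymp\min\{\jb j,\jb{j-n}\}.
\end{equation}
Let $w^0$ be the sequence from Lemma~\ref{Lel}~ii) with $\eta=1$ and
$\cJ=\Z\setminus\{0,n\}$. Let $w^n$ be the analogous sequence with $e_n$ in
place of $e_0$. It is obtained by shifting the indices, which replaces $\xi$ by
$\xi_n$, and $n$ by $-n$ in \eqref{geom}. Define the matrix $S$, analytic on
$\Omega_n$, by
\[
S_{kl}=\big((D+V)w^l\big)_k,\qquad k,l\in\{0,n\}.
\]

\begin{lemma}\label{LS}
i) On $\Omega_n$, the number $e^\xi$ is a multiplier if and only if $\det S=0$.
Moreover,
\begin{equation}\label{Srough}
S=\diag(D_0,D_n)+O(n^2\ve).
\end{equation}

ii) Let $\lambda=\mu_n$. Then $\vartheta_n=e^\xi$, where $(\xi,z)$ satisfies
\eqref{loc}, and at this point
\begin{equation}\label{key}
S_{00}=S_{0n}(1+O(\ve)),\qquad S_{nn}=S_{n0}(1+O(\ve)).
\end{equation}
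\end{lemma}

\begin{proof}
i) By Lemma~\ref{Lel}~i), the solutions of $(D+V)w=0$ in $\cX$ are the sequences
$w=w_0w^0+w_nw^n$ with $S(w_0,w_n)^\top=0$. For $k=0,n$ the estimates
\eqref{west} and \eqref{West} give
$|(Vw^0)_k|\le C\rho_k^{1+t}R\le Cn^2\ve$. The same holds for $w^n$.

ii) Lemma~\ref{Lloc} gives \eqref{loc}, with the same $n$ because the domains
$\cD_n$ are disjoint. By \eqref{west}, the condition $y(0)=0$ reads
$w_0(1+O(\ve))+w_n(1+O(\ve))=0$. So $w_n/w_0=-1+O(\ve)$, and
$S(w_0,w_n)^\top=0$ yields \eqref{key}.
\end{proof}

We call the point $(\xi,z)$ in ii) the \emph{divisor point}.

\subsection{Expansion at zero}\label{Szero}
We shall repeatedly solve the system
\begin{equation}\label{lin}
\omega X-\nu=x^-,\quad\omega^2X-\nu=x^+,\qquad\text{which gives}\quad
\nu=\frac{\omega^2x^--\omega x^+}{i\sqrt3}.
\end{equation}
For $x^\pm=v_n^\pm$ the result is $\nu=-a_n+b_n/\sqrt3$.

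\begin{lemma}\label{Lzero}
Fix $n\in\Z_0$ and a smooth $u$, and let $\alpha\to0$. Then
\begin{equation}\label{first}
\mu_n(\alpha u)=\mu_n^o+\alpha\Big(\wh q_0-2\wh p_0z_n-a_n+\frac{b_n}{\sqrt3}\Big)+O(\alpha^2).
\end{equation}
If the Fourier coefficients of $p$ and $q$ with indices $0,\pm n$ vanish, then
$\mu_n(\alpha u)=\mu_n^o+\alpha^2\cQ_n+O(\alpha^3)$, where
\begin{equation}\label{second}
\cQ_n=\frac{\omega^2(Q_{00}-Q_{0n})-\omega(Q_{nn}-Q_{n0})}{i\sqrt3},\qquad
Q_{kl}=\sum_{j\ne0,n}\frac{V_{kj}V_{jl}}{D_j},
\end{equation}
and $Q_{kl}$ is evaluated at $\xi=\omega^2z_n$, $\lambda=\mu_n^o$.
\end{lemma}

\begin{proof}
We can take $\ve=O(\alpha)$. Then $\delta$ and $\nu=\mu_n-\mu_n^o$ are
$O(\alpha)$ at the divisor point. The series for $w^0$ and $w^n$ give
\[
S=\diag(D_0,D_n)+\alpha(V_{kl})-\alpha^2(Q_{kl})+O(\alpha^3).
\]
Put $X=3z_n^2\delta$. Then $D_0=\omega X-\nu+O(\delta^2)$ and
$D_n=\omega^2X-\nu+O(\delta^2)$. We also have
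\begin{equation}\label{Voff}
V_{kk}=2\xi_k\wh p_0+\wh q_0,\qquad V_{n0}=v_n^++2\delta\wh p_n,\qquad
V_{0n}=v_n^-+2\delta\wh p_{-n}.
\end{equation}
So \eqref{key} is the system \eqref{lin} with
$x^\pm=\alpha(v_n^\pm-2\omega^{\pm1}z_n\wh p_0-\wh q_0)+O(\alpha^2)$. This gives
\eqref{first}.

In the second case $V_{kl}=0$ for $k,l\in\{0,n\}$, so $\delta=O(\alpha^2)$. Then
\eqref{key} is \eqref{lin} with $x^-=\alpha^2(Q_{00}-Q_{0n})+O(\alpha^3)$ and
$x^+=\alpha^2(Q_{nn}-Q_{n0})+O(\alpha^3)$.
\end{proof}

\subsection{The off-diagonal entries}
Now we fix $s$ and $R$ and allow constants to depend on both. We consider
$|n|\ge N_1$, where $N_1=N_1(s,R)$ is large. Note that
$|n|^{-1}\le C\ve\le C|n|^{-1/2}$. The symbol $\go_n$ stands for any sequence
whose norm in $\ell^2_\sigma(|n|\ge N_1)$ is bounded uniformly for smooth
$u\in\cB_s(R)$.

\begin{lemma}\label{Loff}
At the divisor point we have
\begin{equation}\label{off}
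\ve v_n^\pm=\go_n,\qquad S_{n0}=v_n^++\go_n,\qquad S_{0n}=v_n^-+\go_n,
\end{equation}
\begin{equation}\label{tail}
\sum_{|j|>|n|/300}\frac{W_j^2}{d_j}=\go_n.
\end{equation}
The relation \eqref{tail} also holds with $\xi$ replaced by $\xi_n$.
\end{lemma}

\begin{proof}
Both $\ve v_n^\pm$ and $\delta\wh p_{\pm n}$ are bounded by
$C|n|^tU_n\le C|n|^{-\sigma}\wt U_n$, so they are $\go_n$. By \eqref{Vest},
\eqref{west} and \eqref{geom},
\[
|S_{n0}-V_{n0}|\le C\sum_j\frac{U_{n-j}U_j}{d_j}+C\sum_j\frac{U_{n-j}Z_j}{d_j}.
\]
We use two inequalities:
\begin{equation}\label{two}
\frac{\jb{n-j}^{-s}\jb j^{-s}}{\jb j}\le\frac C{|n|^\sigma}\Big(\frac1{\jb j}+\frac1{|n|}\Big),
\qquad
\frac{\jb{n-j}^{-s}}{\varpi_jd_j}\le\frac C{|n|^\sigma}\Big(\frac1{\jb j}+\frac1{|n|^t}\Big).
\end{equation}
For $s\ge0$ they follow from $\jb n\le\jb{n-j}\jb j$. Let $s=-t<0$, so that
$\sigma=-2t$. The first one follows from
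$(|n|+\jb j)^{2t}\le|n|^{2t-1}(|n|+\jb j)$. For the second one we use
$d_j^{-1}\le C(\jb j^{-1}+\jb{n-j}^{-1})$ and the bounds
\[
\frac{\jb{n-j}^t\rho_j^t}{\jb j}\le C\Big(\frac{|n|^{2t}}{\jb j}+1\Big),\qquad
\jb{n-j}^{t-1}\rho_j^t\le C|n|^t,
\]
which hold because $2t\le1$.

In the first sum, the symmetry $j\mapsto n-j$ allows us to replace $d_j$ by
$\jb j$. By \eqref{two}, this sum is at most
\[
C|n|^{-\sigma}\Big(\sum_j\frac{\wt U_{n-j}\wt U_j}{\jb j}+\frac1{|n|}\Big).
\]
This is $\go_n$ by Young's inequality, since $(\wt U_j/\jb j)\in\ell^1$. For the
second sum we use \eqref{two}, the Cauchy--Schwarz inequality and
$\|Z\|_*\le C|n|^{t-1}$. It is at most
\[
C|n|^{-\sigma}\Big(\Big(\sum_j\frac{\wt U_{n-j}^2}{\jb j^2}\Big)^{1/2}+\frac1{|n|}\Big)=\go_n.
\]
Together with \eqref{Voff} this proves \eqref{off} for $S_{n0}$.

For $|j|>|n|/300$, the relations \eqref{Vest} and \eqref{geom} give
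$\varpi_j^{-2}d_j^{-1}\le C|n|^{-2s}(|n|^{-1}+\jb{j-n}^{-1})$. We also have
$\varpi_jU_j\le C\wt U_j$ and $\|Z\|_*^2\le C/|n|$. So the sum in \eqref{tail}
is at most
\[
C|n|^{-2s}\Big(\frac1{|n|}+\sum_j\frac{\wt U_j^2}{\jb{j-n}}\Big).
\]
This is $\go_n$, since $\ell^1*\ell^2\subset\ell^2$ and $2s\ge\sigma$. The
statements on $S_{0n}$ and $\xi_n$ follow by the same estimates with $-n$ in
place of $n$.
\end{proof}

\subsection{The diagonal entries}
The sum in \eqref{comp} taken over small $j$ does not decay, so for these
indices we need cancellations. We obtain them from analyticity in $\xi$. Put
$m_*=\lfloor\sigma+\frac12\rfloor\ge-1$. For integers $m\ge2$ the conditions
$m\le m_*$ and $m\le s+\frac12$ are equivalent.

\begin{lemma}\label{Ldiag}
There are functions $c_m$, $2\le m\le m_*$, analytic on $\gH^s$ and bounded on
balls, such that
\[
\Phi(\xi)=\xi^3+2\wh p_0\xi+\wh q_0+\sum_{2\le m\le m_*}c_m\xi^{-m}
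\]
satisfies, at the divisor point,
\begin{equation}\label{diag}
S_{kk}=(\Phi(\xi_k)-\mu_n)(1+O(n^{-2}))+\go_n,\qquad k=0,n.
\end{equation}
The functions $c_m$ do not depend on $s,R$ and vanish to second order at $u=0$.
Moreover, $c_2=\frac23\int_0^1(p-\wh p_0)(q-\wh q_0)dx$.
\end{lemma}

\begin{proof}
\emph{Step 1. A truncated problem.}
Let $r_0$ be a large power of $2$, let $r\ge r_0$, and put
$\cJ_r=\{j:0<|j|\le r/100\}$. Let $|\xi|\ge r$ and $|\lambda-\xi^3|<|\xi|^2$.
Then $|z-\xi|<1$ for a cube root $z$ of $\lambda$. On $\cJ_r$ we have
$\kappa_j\ge1$, $d_j\asymp\jb j$ and $\rho_j\asymp|\xi|$. So Lemma~\ref{Lel}
applies with $\eta=1$. We write $A_r=A_{\cJ_r}$. By \eqref{West},
\[
\sum_{j\in\cJ_r}\frac{W_j^2}{d_j}
\le C\sum_j\frac{U_j^2}{\jb j}+C|\xi|^{2t}\|Z\|_*^2\le C+C|\xi|^{4t-2}\le C.
\]
Hence \eqref{comp} with $\cJ'=\emptyset$ gives
$A_r=\xi^3+2\wh p_0\xi+\wh q_0-\lambda+O(1)$. By Rouch\'e's theorem and Cauchy's
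estimate for $\partial_\lambda A_r$, in the disc
$|\lambda-\xi^3|\le\frac12|\xi|^2$ we have
\begin{equation}\label{AF}
A_r=(F_r(\xi)-\lambda)(1+O(|\xi|^{-2})),\qquad
F_r=\xi^3+2\wh p_0\xi+\wh q_0+G_r(\xi).
\end{equation}
Here $G_r$ is analytic in $|\xi|\ge r$ and bounded uniformly in $r$. Thus
$G_r=\sum_{m\ge0}c_m(r)\xi^{-m}$.

\emph{Step 2. Removing the truncation.}
Let $|\xi|=2r$. On $\cJ_{2r}\setminus\cJ_r$ we have $d_j\asymp r$ and
$\varpi_j\asymp r^s$. So \eqref{comp} and \eqref{West} give
$|A_{2r}-A_r|\le Cr^{-1-2s}$. Taking $\lambda=F_{2r}(\xi)$ in \eqref{AF} we get
\[
|G_{2r}-G_r|\le Cr^{-1-2s}.
\]
By the maximum principle this holds for all $|\xi|\ge2r$.

Fix $\beta$ with $\sigma+\frac12<\beta<\min\{m_*+1,1+2s\}$, so that
$m_*<\beta<m_*+1$. Let $r_i=2^ir_0$. Denote by $c_{im}$ the coefficient of
$\xi^{-m}$ in $G_{r_i}-G_{r_{i-1}}$ if $i\ge1$, and in $G_{r_0}$ if $i=0$.
Cauchy's estimates give $|c_{im}|\le Cr_i^{m-\beta}$. Hence for $0\le m\le m_*$
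the limit $c_m=\lim_ic_m(r_i)=\sum_ic_{im}$ exists, uniformly in $u$. For
$|\xi|\ge2r_k$ we obtain
\begin{equation}\label{dyad}
\Big|G_{r_k}(\xi)-\sum_{m=0}^{m_*}\frac{c_m}{\xi^m}\Big|
\le C\sum_{i\le k}\sum_{m>m_*}\frac{r_i^{m-\beta}}{(2r_k)^m}
+C\sum_{i>k}\sum_{m=0}^{m_*}\frac{r_i^{m-\beta}}{(2r_k)^m}\le Cr_k^{-\beta}.
\end{equation}

\emph{Step 3. The coefficients.}
Let $w(x,\xi)=\sum w_je^{2\pi ijx}$ correspond to $\cJ_r$ and
$\lambda=F_r(\xi)$. This function has mean $1$. It is analytic in $\xi$, and by
\eqref{west} it tends to $1$ as $\xi\to\infty$. It satisfies
\[
P_{\cJ_r\cup\{0\}}\big(3\xi^2\partial+\xi(3\partial^2+2p)+L\big)w=(F_r-\xi^3)w.
\]
Comparing powers of $\xi$ determines the Laurent coefficients of $w$ and $F_r$
recursively. At each step the mean of the equation gives the next coefficient of
$F_r$, and an integration gives the next coefficient of $w$. So $c_m(r)$ is a
polynomial in finitely many Fourier coefficients of $u$, independent of $s$ and
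$R$. By the uniform convergence in Step~2, $c_m$ extends analytically to
$\gH^s$ and is bounded on balls.

If $u$ is a trigonometric polynomial and $r$ is large, then the projection does
not affect the first steps of the recursion. Thus the $c_m$ are the coefficients
of the formal series $F=\xi^3+2\wh p_0\xi+\wh q_0+\sum c_m\xi^{-m}$ for which
$L(e^{\xi x}w)=Fe^{\xi x}w$. The formal series
$\chi=w'/w=\sum_{m\ge1}\chi_m\xi^{-m}$ has zero mean and satisfies
\[
\chi''+3(\xi+\chi)\chi'+(\xi+\chi)^3+2p(\xi+\chi)+p'+q=F.
\]
This gives $\chi_1=-\frac23(p-\wh p_0)$, $\chi_2=\frac13(p'-q+\wh q_0)$ and,
after integration,
\begin{equation}\label{ric}
\sum_{m\ge0}c_m\xi^{-m}=\int_0^1(3\xi\chi^2+\chi^3+2p\chi)\,dx.
\end{equation}
Hence $c_0=0$, $c_1=\int(3\chi_1+2p)\chi_1=0$, and
$c_2=\int(6\chi_1+2p)\chi_2$ has the stated value. Since $\chi=0$ at $u=0$, all
$c_m$ vanish there to second order. These identities extend to all $u$ by
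continuity.

\emph{Step 4. Comparison with $S$.}
Choose $r=r_k$ with $|z_n|/8<r\le|z_n|/4$. At the divisor point
$|\xi_0|\ge2r$ and $|\mu_n-\xi_0^3|\le Cn^2\ve\le\frac12|\xi_0|^2$. We have
$S_{00}=A_\cJ$ with $\cJ=\Z\setminus\{0,n\}\supset\cJ_r$, and $r/100>|n|/300$.
So \eqref{comp} and \eqref{tail} give $S_{00}=A_r(\xi_0,\mu_n)+\go_n$. Now
\eqref{AF} and \eqref{dyad} yield \eqref{diag} for $k=0$, because
$|n|^{-\beta}=\go_n$. The case $k=n$ follows by shifting the indices.
\end{proof}

\subsection{Eigenvalue asymptotics}

\begin{proof}[Proof of Theorem~\ref{T1}~ii)]
Let $u$ be smooth. The relations \eqref{key}, \eqref{off} and \eqref{diag} give
\begin{equation}\label{sys}
\Phi(\xi_0)-\mu_n=v_n^-+\go_n,\qquad\Phi(\xi_n)-\mu_n=v_n^++\go_n.
\end{equation}

We first solve this system with zero right-hand sides. Put $x=1/z_n$ and
$\phi(\zeta,x)=x^3\Phi(\zeta/x)$, so that $\phi=\zeta^3+O(x^2)$. At $x=0$ the
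equation $\phi(\zeta,x)=\phi(\zeta+i\sqrt3,x)$ has the simple root $\omega^2$.
So it has an analytic solution $\zeta(x)=\omega^2+O(x^2)$, uniformly for
$u\in\cB_s(R)$. Put
\[
\xi^*=z_n\zeta(1/z_n)=\omega^2z_n+O(1/n),\qquad
\Lambda_n^*=\Phi(\xi^*)=\Phi(\xi^*+2\pi in).
\]
Then $\Lambda_n^*-\wh q_0$ is a convergent Laurent series in $1/z_n$. Its
coefficient $\gamma_m$ of $z_n^{-m}$ is a polynomial in $\wh p_0,c_2,c_3,\dots$
By scaling, it is homogeneous of degree $m+3$ if $\wh p_0$ has degree $2$ and
$c_k$ has degree $k+3$.

If all $c_k=0$, then the cubic $\Phi-\Lambda_n^*$ has roots $\varkappa$ and
$-\varkappa/2\pm i\pi n$. Vieta's formulas give
$\varkappa^2=z_n^2-\frac83\wh p_0$ and
\begin{equation}\label{const}
\Lambda_n^*=\wh q_0+z_n\Big(z_n^2-\frac{2\wh p_0}3\Big)\Big(1-\frac{8\wh p_0}{3z_n^2}\Big)^{1/2}
=z_n^3-2\wh p_0z_n+\wh q_0+O(n^{-3}).
\end{equation}
By homogeneity, this determines the coefficients with $m\le1$ in the general
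case. Further, $\gamma_2$ is a multiple of $c_2$, and \eqref{lin} with
$x^\pm=-c_2(\omega^{\pm1}z_n)^{-2}$ gives $\gamma_2=-c_2$. For
$2\le m\le m_*$ the polynomial $\gamma_m$ involves only
$\wh p_0,c_2,\dots,c_m$, and its only possible linear monomial is $c_m$. So
$\gamma_m$ has the properties stated in the theorem, and
\[
\Lambda_n^*-\Lambda_n=O(|n|^{-m_*-1})=\go_n.
\]

Put $X=3z_n^2(\xi_0-\xi^*)$ and $\nu=\mu_n-\Lambda_n^*$. Both $\xi_0$ and
$\xi^*$ lie within $O(\ve)$ of $\omega^2z_n$, and $\Phi'(\xi)=3\xi^2+O(1)$. So
\eqref{sys} becomes
\[
\omega X(1+O(\ve))-\nu=v_n^-+\go_n,\qquad
\omega^2X(1+O(\ve))-\nu=v_n^++\go_n.
\]
Subtraction gives $|X|\le C(|v_n^+|+|v_n^-|)+\go_n$. Hence $\ve X=\go_n$ by
\eqref{off}. Now \eqref{lin} gives $\nu=-a_n+b_n/\sqrt3+\go_n$, that is,
$\cR_n=\go_n$.

The finitely many $\cR_n$ with $N\le|n|<N_1$ are bounded, since
$\mu_n\in\cD_n$. Thus $\sum_{|n|\ge N}|n|^{2\sigma}|\cR_n|^2\le C$ for all
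smooth $u\in\cB_s(R)$. The functions $\alpha\mapsto\cR_n(\alpha u)$ are analytic
for $|\alpha|<R/\|u\|_s$. By \eqref{first} they vanish to second order at
$\alpha=0$. The Schwarz lemma, applied to the vector formed by any finite number
of the functions $|n|^\sigma\cR_n(\alpha u)$, gives \eqref{asmu} for smooth $u$.
Each $\cR_n$ is continuous on $\cB_s(R)$, so the general case follows by density
and Fatou's lemma.
\end{proof}

\subsection{Sharpness}

\begin{proof}[Proof of Theorem~\ref{T2}]
i) Suppose that the bound holds. Then the quadratic Taylor term of $\cR_n$ at
zero obeys it for all real $u$ with zero means. By polarization it obeys it,
with a larger constant, for complex $u$ with zero means. We test this on two
examples with $\|u\|_s\asymp1$. Let $n\to+\infty$ and $B=n^{1-s}$. At the
unperturbed point,
\[
D_{\pm1}\sim\pm6\pi i\omega z_n^2,\qquad D_{n\pm1}\sim\pm6\pi i\omega^2z_n^2.
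\]

Let $p=e^{2\pi ix}$ and $q=Be^{2\pi i(n-1)x}$. Only positive frequencies occur,
so \eqref{ric} vanishes and all $\gamma_m=0$. For the same reason
$Q_{00}=Q_{nn}=Q_{0n}=0$, while
\[
Q_{n0}=B\Big(\frac{\xi_0+\xi_1}{D_1}+\frac{\xi_n+\xi_{n-1}}{D_{n-1}}\Big)
\sim\frac{B(\omega-\omega^2)}{3\pi iz_n}.
\]
By \eqref{second}, $|\cQ_n|\asymp n^{-s}$. Hence $\sigma'\le s$.

Let $s<0$, $p=0$ and $q=2B\cos2\pi(n+1)x$. Then $Q_{0n}=Q_{n0}=0$,
$Q_{00}\sim B^2/D_{n+1}$ and $Q_{nn}\sim B^2/D_{-1}$. So
$\cQ_n\sim-B^2/(3\sqrt3\pi z_n^2)$, which has order $n^{-2s}$. Hence
$\sigma'\le2s$. In all cases $\sigma'\le\sigma$, a contradiction.

ii) Let $u^{(k)}=(k^{1/2},k^{3/2})\cdot2\cos2\pi kx$, $k>|n|$. This sequence is
bounded in $\gH^{-1/2}$ and tends to zero in $\gH^s$. We have $Q_{0n}=Q_{n0}=0$.
For $l=0,n$ and $k\to\infty$,
\[
V_{l,l\pm k}=V_{l\pm k,l}\sim(1\pm2\pi i)k^{3/2},\qquad
D_{l\pm k}\sim\pm(2\pi ik)^3.
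\]
So $Q_{ll}\to-\pi^{-2}$ and $\cQ_n\to\pi^{-2}$. The function $\mu_n$ is analytic
and bounded on $\cB_{-1/2}(R)$. By Cauchy's estimates,
\[
\mu_n(\alpha u^{(k)})=\mu_n^o+\alpha^2\cQ_n+O(\alpha^3)
\]
uniformly in $k$. It remains to take $u_k=\alpha u^{(k)}$ with a small fixed
$\alpha>0$.
\end{proof}

\section{Norming constants}

\subsection{Multipliers}
We return to the setting of Lemma~\ref{LS}, with constants depending only on
$s$. The norming constant is expressed through the off-diagonal entries of $S$
alone.

\begin{lemma}\label{Lmult}
Let $(\xi,z)$ be the divisor point. Then the multipliers at $\lambda=\mu_n$ are
$\vartheta_n=e^\xi$, $e^{\xi'}$ and $\tau_n=e^{-\xi-\xi'}$, where
$|\xi'-\omega^2z_n|\le C\ve$. Moreover,
\begin{equation}\label{gn}
g_n=3z_n^2(\xi-\xi')=\omega S_{n0}+\omega^2S_{0n}+O\big(\ve(|S_{n0}|+|S_{0n}|)\big).
\end{equation}
\end{lemma}

\begin{proof}
First let $z$ be any point with $|z-z_n|\le\frac18$, and let
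$|\delta|\le\frac14$. Then
\[
|D_0|\asymp n^2|\delta-\omega^2(z-z_n)|,\qquad
|D_n|\asymp n^2|\delta-\omega(z-z_n)|,
\]
and $\det S=D_0D_n+O(n^4\ve)$ by \eqref{Srough}. By Rouch\'e's theorem,
$\det S$ has two zeros $\delta_1,\delta_2$ in $|\delta|<\frac14$, and they are
distinct when $|z-z_n|=\frac18$. The function $(\delta_1-\delta_2)^2$ is analytic
in $z$, so its zeros are isolated. Away from them, $e^{\omega^2z_n+\delta_1}$ and
$e^{\omega^2z_n+\delta_2}$ are two distinct multipliers, and the third is
determined by $\det M=1$. By continuity, this describes the three multipliers,
with multiplicities, for all such $z$.

Now let $\lambda=\mu_n$, $\xi=\omega^2z_n+\delta_1$ and
$\xi'=\omega^2z_n+\delta_2$. For $k=0,n$ write
$\xi_k^3-z_n^3=\delta\psi_k(\delta)$. Then $|\psi_k|\asymp n^2$,
$\psi_0(0)=3\omega z_n^2$ and $\psi_n(0)=3\omega^2z_n^2$. By \eqref{loc} and
\eqref{Srough},
\[
\det S=\delta^2\psi_0\psi_n+O\big(n^4\ve(|\delta|+\ve)\big).
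\]
So $\delta_1,\delta_2=O(\ve)$. The first two multipliers have modulus
$e^{-z_n/2+O(\ve)}$ and the third has modulus $e^{z_n+O(\ve)}$. Thus the third is
$\tau_n$, and $\vartheta_n^2\tau_n=e^{\xi-\xi'}$. Since $4(\pi n)^2=3z_n^2$, this
is the first identity in \eqref{gn}.

The quotient of $\det S$ by $(\delta-\delta_1)(\delta-\delta_2)$ equals
$\psi_0\psi_n+O(n^4\ve)$ on the circle $|\delta|=\frac14$, and hence inside it.
Therefore, at $\delta=\delta_1$,
\[
\partial_\xi\det S=9z_n^4(\xi-\xi')(1+O(\ve)).
\]
On the other hand, \eqref{Srough} and Cauchy's estimate give
$\partial_\xi S=3z_n^2(\diag(\omega,\omega^2)+O(\ve))$ at this point. Using
\eqref{key} we obtain
\[
\partial_\xi\det S=3z_n^2\Big(\omega S_{n0}+\omega^2S_{0n}
+O\big(\ve(|S_{n0}|+|S_{0n}|)\big)\Big).
\]
Comparison of the two expressions proves \eqref{gn}.
\end{proof}

\subsection{Asymptotics of the norming constants}

\begin{proof}[Proof of Theorem~\ref{T3}]
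Apply Lemma~\ref{Lmult} with $s=-\frac12$. For smooth $u\in\cB_{-1/2}(R)$ and
$|n|\ge N$, the multiplier $\tau_n$ is uniformly separated in modulus from the
other two, and $|\vartheta_n^2\tau_n-1|\le\frac12$. By continuity the same holds
on the whole ball. So $\tau_n$ is a simple eigenvalue of $M$ and is analytic in
$u$. By Lemma~\ref{LFl}, $g_n$ is analytic, and $|g_n|\le Cn^2$. For real $u$ the
numbers $\vartheta_n,\tau_n$ are real, and so is $g_n$.

We have $\omega v_n^++\omega^2v_n^-=-a_n-\sqrt3b_n$. Hence \eqref{gn} and
\eqref{off} give
\[
g_n+a_n+\sqrt3b_n=\go_n.
\]
For fixed $n$ and smooth $u$, the relations \eqref{gn} and \eqref{Voff} give
$g_n(\alpha u)=-\alpha(a_n+\sqrt3b_n)+O(\alpha^2)$. The Schwarz lemma and
density, exactly as in the proof of Theorem~\ref{T1}~ii), now yield
\[
\sum_{|n|\ge N}|n|^{2\sigma}|g_n+a_n+\sqrt3b_n|^2\le C\|u\|_s^4.
\]
The reflection $u\mapsto u^-$ preserves the norms and $a_n$, and changes the sign
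of $b_n$. This gives \eqref{ash}.
\end{proof}

\subsection{Agreement with the earlier definition}\label{Sagree}
For $n\ge1$, Badanin and Korotyaev \cite{BK25} put
\[
h_{sn}=8(\pi n)^2\log|\wt y_n'(1)\tau_3^{-1/2}(\wt\mu_n)|.
\]
Here $\wt\mu_n$ and $\wt y_n$ are the eigenvalue and the eigenfunction of the
three-point problem for the transposed operator
$-\partial^3-p\partial-\partial p+q$, with $\wt y_n'(0)=1$, and $\tau_3$ is the
largest multiplier of $L$.

The reflection $x\mapsto-x$ turns the transposed operator into $L(u^-)$. So
$\wt\mu_n=\mu_n(u^-)$ and $\wt y_n'(1)=1/\vartheta_n(u^-)$. Transposition inverts
the multipliers, by Lagrange's identity, and so does reflection. Hence $L(u)$ and
$L(u^-)$ have the same multipliers, and $\tau_3(\wt\mu_n)=\tau_n(u^-)$. Thus
$h_{sn}=h_n$.

For negative indices, \cite{BK25} uses the rule
$h_{s,-n}(p,q)=-h_{sn}(p^-,-q^-)$. The constants \eqref{defh} obey the same rule,
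because the reflection turns $L(p,q)$ into $-L(p^-,-q^-)$.

\subsection{The inverse problem}

\begin{proof}[Proof of Corollary~\ref{Cor}]
The numbers $a_{\pm n},b_{\pm n}$ and the numbers $v_n^\pm,v_{-n}^\pm$ determine
each other, and the latter are $\wh q_{\pm n}-z_n\wh p_{\pm n}$ and
$\wh q_{\pm n}+z_n\wh p_{\pm n}$. So
\begin{equation}\label{F}
u\mapsto\big(-a_n+b_n/\sqrt3,\ a_n-\sqrt3b_n\big)_{n\in\Z_0}
\end{equation}
is a linear isomorphism from the zero-mean subspace of $\gH^s$ onto
$\ell^2_{s-1}\oplus\ell^2_{s-1}$, for every $s$, and it maps the real subspace
onto the real subspace. Note that $\sigma\ge s-\frac12$, and that
$(n^{-2})\in\ell^2_{s-1}$ for $s<\frac52$.

i) Take $R$ so small that $N=1$. By Theorems~\ref{T1} and~\ref{T3}, the map in
question differs from \eqref{F} by $O(\|u\|_s^2)$ in
$\ell^2_{s-1}\oplus\ell^2_{s-1}$. It is bounded on the complex ball and has
analytic coordinates, so it is analytic. The inverse function theorem gives the
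statement.

ii) The necessity follows from \eqref{asmu} and \eqref{ash}. Conversely, let
both sequences lie in $\ell^2_{s-1}$, and let $u\in\gH^{s'}$ with
$-\frac12\le s'<s$. Theorems~\ref{T1} and~\ref{T3}, applied with $s'$, show that
the sequences in \eqref{F} lie in $\ell^2_{s''-1}$, where
$s''=\min\{s,s'+\frac12\}$. Hence $u\in\gH^{s''}$. Starting from $s'=-\frac12$,
we reach $s$ in finitely many steps.
\end{proof}

\end{document}
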